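\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GA}{\textbf{(GA)}}

\begin{document}

\title{A Phase Transition for $\beta$-Ensembles on Real Julia Sets}
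\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta$-ensembles with regular analytic potentials, linear statistics have fluctuations of order one at every temperature. We show that this fails when the support of the equilibrium measure has infinitely many components. Let the support be the real Julia set of an expanding polynomial of degree $d$. Then there is a critical value $\beta_c\in(0,2)$, which we determine exactly. For $\beta<\beta_c$ the fluctuations are of order one for all particle numbers $N$. For $\beta_c<\beta\le2$, and for all $\beta>\beta_c$ under a stronger expansion condition, the ensemble freezes along $N=d^k$: every fixed piece of the Julia set carries exactly its share of the particles with probability tending to one, and all Lipschitz linear statistics become deterministic. We also find the power of $N$ at which the number variance decays. For the Hausdorff measure as reference measure, $\beta_c$ equals twice the dimension of the Julia set. The transition also occurs for ordinary $\beta$-ensembles with a H\"older continuous potential. The proofs combine interpolation bounds for fermionic creation and annihilation operators with an exact renormalization of the ensemble.
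\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of large random matrices are much more rigid than independent points. A smooth linear statistic is a sum of $N$ terms, and yet its variance stays bounded. In this paper we ask whether the rigidity can become complete, so that the variance tends to zero, and whether this can depend on the temperature.

For $\beta>0$ and a finite, nonzero, non-atomic measure $\mu$ of compact support in $\R$, set $Z_0(\mu):=1$ and
\begin{equation}\label{def_Z}
Z_n(\mu):=\frac1{n!}\int\prod_{i<j}|x_i-x_j|^\beta\dd\mu(x_1)\cdots\mathrm d\mu(x_n).
\end{equation}
Normalizing the integrand gives the $n$-particle ensemble $\PP_n^\mu$. We write $X:=\sum_i\delta_{x_i}$, so that $X(f)=\sum_i f(x_i)$. The usual $\beta$-ensemble with potential $V$ corresponds to $n=N$ and $\mathrm d\mu=e^{-\beta NV/2}\dd x$.

If $V$ is analytic and regular, the fluctuations of $X(f)$ are well understood. For an equilibrium measure supported on one interval, Johansson \cite{Jo} proved a central limit theorem in which the variance is proportional to $1/\beta$. For finitely many intervals a discrete Gaussian term appears in addition; see \cite{Pa} for $\beta=2$ and \cite{Sh,BG} for all $\beta$. In all these cases the variance of $\sum x_i$ is bounded away from zero, whatever the value of $\beta$. There is no transition at the microscopic scale either, in the sense that the free energy of the stationary log-gas has a unique minimizer at every temperature \cite{EHL}.

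These results leave open what happens for supports with infinitely many components. The standard examples of such sets in spectral theory are real Julia sets (see \cite{BGVY} and the recent paper \cite{EKLY}). For $\beta=2$ one can use orthogonal polynomials. If $a_n$ denotes the off-diagonal recurrence coefficient of $\mu$, then
\[
\Var\Big(\sum_{i=1}^n x_i\Big)=a_n^2=\frac{Z_{n+1}(\mu)Z_{n-1}(\mu)}{Z_n(\mu)^2}\qquad(\beta=2).
\]
For the equilibrium measure of the Julia set of $x^2-\lambda$ with $\lambda>2$, exact recursions for the $a_n$ were found in \cite{BBM,BGH}, and they imply $a_{2^k}\to0$. No such recursion is available for $\beta\ne2$, and we know of no earlier result on the fluctuations in that case.

We show that the behavior at $\beta=2$ belongs to a low temperature phase, and we locate the boundary of this phase. The mechanism is the unbinding of pairs of opposite charges, as in the theory of Kosterlitz and Thouless \cite{KT}. Transitions of this kind have been proved for two-component lattice gases \cite{FS}, for the discrete Gaussian chain \cite{FZ,Ga}, and for hierarchical models \cite{BH}. The ensembles studied here have one species of particles, no lattice, and the exact logarithmic interaction. No small parameter is needed to locate the transition.

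The paper has three aims.\smallskip\\
$\bullet$ Theorem \ref{thm_main} establishes the transition. It gives the critical value and the decay exponent in terms of the pressure function of the polynomial.\\
$\bullet$ Theorem \ref{thm_gap} shows that, for every $\beta$, the fluctuations are governed by the ratio $Z_{N+1}Z_{N-1}/Z_N^2$. This replaces the identity for $\beta=2$ displayed above.\\
$\bullet$ We treat three reference measures at once. One of them yields a $\beta$-ensemble of the usual form with a H\"older continuous potential.\smallskip

Our general assumption says that the polynomial is expanding and has a real Julia set.\medskip

\noindent\GA\quad $T$ is a monic real polynomial of degree $d\ge2$. There is a compact interval $E_0$ whose preimage $T^{-1}(E_0)\subset\C$ is the union of $d$ disjoint intervals $I_1<\dots<I_d$ in the interior of $E_0$.\medskip

For example, $T(x)=x^2-\lambda$ with $\lambda>2$ satisfies \GA\ with $E_0=[-\sqrt{2\lambda},\sqrt{2\lambda}]$.

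\begin{definition}\label{def_notation}
Assume \GA. Let $g_a:E_0\to I_a$ be the inverse branches of $T$. For a word $w=w_1\dots w_j$ of length $|w|=j$ in the letters $1,\dots,d$, set
\[
g_w:=g_{w_1}\circ\dots\circ g_{w_j},\qquad I_w:=g_w(E_0),\qquad r_w:=|I_w|,\qquad E_j:=\bigcup_{|w|=j}I_w.
\]
The Julia set is $J:=\bigcap_jE_j$. We denote its Hausdorff dimension by $D$, its equilibrium measure by $\omega$, and its Green function with pole at infinity by $G$. The pressure is
\[
\cP(s):=\lim_{j\to\infty}\frac1j\log\sum_{|w|=j}r_w^s,\qquad s\in\R.
\]
By Lemma \ref{lem_expansion} below there are a number $\Lambda>d$ and a positive continuous function $\varrho$ on $E_0$ with
\begin{equation}\label{def_Lambda}
|g_a'|\,\varrho\circ g_a\le\Lambda^{-1}\varrho\quad\text{on }E_0,\qquad a=1,\dots,d.
\end{equation}
We fix such a pair. The reference measure $m$ is one of the following probability measures:
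\begin{itemize}
\item[(L)] normalized Lebesgue measure on $E_0$, with $t:=1$ and $\kappa:=1$;
\item[(H)] normalized $D$-dimensional Hausdorff measure on $J$, with $t:=D$ and $\kappa:=1$;
\item[(E)] the equilibrium measure $\omega$, with $t:=0$ and $\kappa:=1/d$.
\end{itemize}
For real $N>0$ put $\mathrm d\nu_N:=e^{-2\beta NG}\dd m$, and abbreviate $Z_n^N:=Z_n(\nu_N)$ and $\PP_n^N:=\PP_n^{\nu_N}$. The ensemble of interest is $\PP_N^N$, with variance $\Var_N$. Finally, define
\begin{equation}\label{def_gamma}
\gamma_N:=\frac{Z_{N+1}^N\,Z_{N-1}^N}{(Z_N^N)^2},\qquad\psi(\beta):=\cP(t)+\cP(\beta-t).
\end{equation}
\end{definition}

In cases (H) and (E) we simply have $\nu_N=m$, because $G$ vanishes on $J$. In case (L), $\PP_N^N$ is the $\beta$-ensemble on $E_0$ with the H\"older continuous potential $V=4G$. The number $-\log\gamma_N$ is the free energy needed to move one particle from one copy of the system to another. We call it the charge gap.

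We write $A\asymp B$ if $c\le A/B\le C$. Positive constants $c,C$ may depend on $T$, $m$, $\beta$, and on a fixed test function or integer $q$, but never on $N$. Our main result is the following.

\begin{theorem}\label{thm_main}
Assume \GA. The function $\psi$ is strictly decreasing and has a unique zero $\beta_c$, which lies in $(0,2)$. In case \textup{(H)}, $\beta_c=2D$. Let $q\ge1$ be a fixed integer.
\begin{enumerate}[(a)]
\item If $0<\beta<\beta_c$, then $\gamma_N\asymp1$ for all $N\ge1$. Moreover, $\Var_NX(f)\asymp1$ for every strictly increasing Lipschitz function $f$.
\item If $\beta=\beta_c$, then $\gamma_N=N^{o(1)}$ as $N=qd^k\to\infty$.
\item Let $\beta>\beta_c$, and assume that
\begin{equation}\label{range}
\beta\le2\qquad\text{or}\qquad\beta>2\ \text{ and }\ \Lambda^{\beta/(\beta-1)}>d^2.
\end{equation}
Then, as $N=qd^k\to\infty$,
\[
\gamma_N=N^{\psi(\beta)/\log d+o(1)}\to0.
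\]
For every word $w$ and every Lipschitz function $f$,
\[
\PP_N^N\big(X(I_w)=Nd^{-|w|}\big)\to1,\qquad\E_N^N\big|X(f)-N\omega(f)\big|^2\to0.
\]
\end{enumerate}
\end{theorem}

The second theorem holds for all $\beta$. It shows that the exponent in (c) is also the exponent of the number variance, and that freezing requires $N$ to be divisible by a high power of $d$.

\begin{theorem}\label{thm_gap}
Assume \GA\ and let $\beta>0$.
\begin{enumerate}[(a)]
\item For all $N\ge1$ we have $\gamma_{dN}\asymp\gamma_N$. If $d$ does not divide $N$, then $\gamma_N\asymp1$.
\item For all $N\ge1$ we have $\Var_NX(I_1)\asymp\gamma_N$. For strictly increasing Lipschitz $f$ we have $c\gamma_N\le\Var_NX(f)\le C$.
\item If $\gamma_N\to0$ along a sequence, then $\Var_NX(f)\to0$ along this sequence for every Lipschitz function $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The formula for $\psi$ has a simple meaning. Let $N=d^k$ and place one particle in each interval $I_w$ with $|w|=k$. An extra particle in $I_w$ has weight of order $m(I_w)$, and a vacancy there has weight of order $r_w^\beta/m(I_w)$. Summing over the positions of both defects gives $e^{k\psi(\beta)}$. The theorem says that this count of a single pair predicts the transition exactly.
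\item Condition \eqref{range} always includes an interval of values above $2$, since $\Lambda>d$. It includes all $\beta$ if $\Lambda\ge d^2$. For $T(x)=x^2-\lambda$ one may take $\Lambda=\sqrt{2\lambda}$. So $\beta_c$ is the critical value for every $\lambda>2$, and for $\lambda\ge8$ the theorem covers all $\beta>0$.
\item We do not prove (c) for large $\beta$ when $\Lambda<d^2$. We also do not decide whether the ensemble freezes at $\beta=\beta_c$, or whether (c) is uniform in $q$.
\end{enumerate}
\end{remark}

Two of our techniques have precedents. Splitting an ensemble into independent ensembles on the components of its support, coupled by a smooth interaction, is the method of \cite{Sh}. Controlling a smooth pair interaction through estimates that are uniform in the external field is the approach of \cite{GV,KSSV}. Here the potential is not smooth, and the uniform estimates come from the FKG inequality.

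Section \ref{sec2} collects the facts on $J$ and $G$ that we need. In Section \ref{sec3} we prove that $\gamma_N\to0$ at low temperature. Section \ref{sec4} compares the ensemble with $d$ smaller copies of itself and analyzes this comparison when $\gamma_N$ is small. Both theorems are proved in Section \ref{sec5}. The estimates for arbitrary weights, which do not depend on the rest of the paper, are given in the Appendix.

\section{The Julia set and its Green function}\label{sec2}

Choose a compact interval $\tilde E$ that contains $E_0$ in its interior and is so close to $E_0$ that $T^{-1}(\tilde E)$ still consists of $d$ disjoint intervals inside $E_0$. The critical values of $T$ are real and lie outside $\tilde E$. Hence the branches $g_a$ extend to holomorphic self-maps of the simply connected domain $(\C\setminus\R)\cup\operatorname{int}\tilde E$. In particular, all $g_w$ are holomorphic on one fixed disk that contains $E_0$.

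\begin{lemma}\label{lem_expansion}
There exist $\Lambda>d$ and $\varrho$ satisfying \eqref{def_Lambda}.
\end{lemma}

\begin{proof}
Let $\varrho$ be the equilibrium density of $\tilde E$. The equilibrium measure of $T^{-1}(\tilde E)$ has density $d^{-1}|T'|\,\varrho\circ T$. It is also the balayage of $\varrho\dd x$ onto the proper subset $T^{-1}(\tilde E)$ of $\tilde E$ (see \cite{ST}). The swept mass has a positive density in the interior of this subset. Thus $|T'|\,\varrho\circ T>d\varrho$ on $E_1$, and the claim follows by compactness.
\end{proof}

For $T(x)=x^2-\lambda$, take $\varrho(x)=(\lambda^2-x^2)^{-1/2}$. Then on $E_1$
\[
\frac{|T'|\,\varrho\circ T}{\varrho}=2\Big(\frac{\lambda^2-x^2}{2\lambda-x^2}\Big)^{1/2}\ge\sqrt{2\lambda},
\]
which justifies the value of $\Lambda$ quoted above.

We use the following standard facts about expanding maps \cite[Chapters 4, 5]{Fa}. Uniformly in $w$, in $j$, and on $E_0$,
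\begin{equation}\label{distortion}
|g_w'|\asymp r_w\le C\Lambda^{-|w|},\qquad\sum_{|w|=j}r_w^s\asymp e^{j\cP(s)}\quad\text{for each fixed }s.
\end{equation}
The function $\cP$ is convex, $\cP(0)=\log d$, and $\cP(D)=0$. The $D$-dimensional Hausdorff measure of $J$ is positive and finite. By \eqref{distortion},
\begin{equation}\label{pressure}
\cP(s+s')\le\cP(s)-s'\log\Lambda\quad\text{for }s'\ge0,\qquad|E_j|\le C(d/\Lambda)^j\to0.
\end{equation}
In particular $D<1$, so $0\le t\le1$ in all three cases. In all three cases we also have
\begin{equation}\label{conformal}
m(g_a(A))=\kappa\int_A|g_a'|^t\dd m\quad\text{for }A\subset E_0,\qquad m_w:=m(I_w)\asymp\kappa^{|w|}r_w^t.
\end{equation}
For (E) this is Brolin's theorem \cite{Br}.

The Green function is H\"older continuous and vanishes exactly on $J$. It satisfies $G\circ T=d\cdot G$ and $\log|z|\le G(z)+C$ (see \cite{CG}). Consequently
\begin{equation}\label{green}
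G\le Cd^{-j}\ \text{ on }E_j,\qquad G\ge cd^{-j}\ \text{ on }E_0\setminus E_j.
\end{equation}
For a polynomial $Q$ let $\|Q\|_J:=\max_J|Q|$. The Bernstein--Walsh inequality states that $|Q|\le\|Q\|_J\,e^{G\deg Q}$ on $\C$.

\begin{lemma}\label{lem_local}
Let $N\ge2$, $|n-N|\le1$, and $j\ge0$.
\begin{enumerate}[(a)]
\item The $\PP_n^N$-probability that some particle lies outside $E_j$ is at most $N^Ce^{-cNd^{-j}}$.
\item With $\PP_n^N$-probability at least $1-2/N$, no interval $I_w$ with $|w|=j$ contains more than $C(\log N+Nd^{-j})$ particles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\deg Q\le N$. By the H\"older continuity of $G$, we have $|Q|\le C\|Q\|_J$ in an $N^{-C}$-neighborhood of $J$. By Cauchy's estimate, $|Q|\ge\frac12\|Q\|_J$ within distance $N^{-C}$ (with a larger $C$) of a point of $J$ where $|Q|$ is maximal. This set contains an interval $I_w$ with $|w|\le C\log N$ on which $NG\le C$. Hence
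\begin{equation}\label{nikolskii}
\|Q\|_J^\beta\le N^C\int|Q|^\beta\dd\nu_N.
\end{equation}
Label the particles in random order and put $Q_i(x):=\prod_{i'\ne i}(x-x_{i'})$. Given the other particles, $x_i$ has the law $|Q_i|^\beta\nu_N/\int|Q_i|^\beta\dd\nu_N$.

(a) By \eqref{nikolskii} and the Bernstein--Walsh inequality, the density of this law with respect to $m$ is at most $N^Ce^{-\beta NG}$. Now use \eqref{green} and sum over $i$.

(b) Since $\nu_N(E_0)\le1$, the event $|Q_i(x_i)|^\beta<N^{-2}\int|Q_i|^\beta\dd\nu_N$ has probability at most $N^{-2}$. Thus, with probability at least $1-2/N$, we have $|Q_i(x_i)|\ge N^{-C}\|Q_i\|_J$ for all $i$. Suppose that $x_i\in I_w$. On the fixed disk around $E_0$, the holomorphic function $Q_i\circ g_w$ is bounded by $\|Q_i\|_Je^{CNd^{-j}}$. At one point of $E_0$ its modulus is at least $N^{-C}\|Q_i\|_J$. By Jensen's formula it has at most $C(\log N+Nd^{-j})$ zeros in $E_0$. These zeros correspond to the other particles in $I_w$.
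\end{proof}

\section{The charge gap at low temperature}\label{sec3}

The Vandermonde determinants of orders $N\pm1$ arise from the one of order $N$ by applying a fermionic creation or annihilation operator. The norms of these operators on $L^2$ are known exactly. We obtain bounds on $L^\beta$ by interpolation.

\begin{proposition}\label{prop_low}
Assume that $\psi(\beta)<0$ and that \eqref{range} holds. Then $\gamma_{qd^k}\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $N=qd^k$ and $j:=k-\lceil\sqrt k\,\rceil$, and let $T_k$ be the $k$-th iterate of $T$. In this proof $w$ runs over the words of length $j$, and $A\lesssim B$ means $A\le e^{C\sqrt k}B$. Put $p:=\beta$ if $\beta\le2$, and $p:=\beta/(\beta-1)$ if $\beta>2$. We claim that
\begin{equation}\label{ratio_bounds}
\frac{Z_{N+1}^N}{Z_N^N}\lesssim\big\|(m_w^{1/\beta})_w\big\|_{\ell^p}^\beta,\qquad\frac{Z_{N-1}^N}{Z_N^N}\lesssim\big\|(r_wm_w^{-1/\beta})_w\big\|_{\ell^p}^\beta.
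\end{equation}
Together with \eqref{distortion} and \eqref{conformal}, this gives
\[
\gamma_N\lesssim\exp\Big(\frac{j\beta}p\big[\cP(tp/\beta)+\cP(p-tp/\beta)\big]\Big).
\]
For $\beta\le2$ the bracket equals $\psi(\beta)<0$. For $\beta>2$ it is at most $2\log d-p\log\Lambda<0$, by \eqref{pressure} and \eqref{range}. So it suffices to prove \eqref{ratio_bounds}.

\emph{Step 1: Wave functions.} Define a measure $\tilde m$ and a function $\sigma$ on $E_j$ by $\tilde m:=m/m_w$ and $\sigma:=m_w^{1/\beta}e^{-2NG}$ on $I_w$. Then $\tilde m(I_w)=1$, and $\sigma^\beta\tilde m=\nu_N$ on $E_j$. For antisymmetric functions $F$ on $E_j^n$ set $\|F\|_s^s:=\frac1{n!}\int|F|^s\dd\tilde m^{\otimes n}$. Let
\[
\Psi_n:=\det\big[\sigma(x_i)x_i^{l-1}\big]_{i,l=1}^n.
\]
Let $\Omega$ be the set of configurations in $E_j$ with at most $H:=Cd^{\sqrt k}$ particles in each $I_w$. By Lemma \ref{lem_local}, for large $k$,
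\begin{equation}\label{half}
\|\Psi_N\|_\beta^\beta\le Z_N^N,\qquad\|\one_\Omega\Psi_{N\pm1}\|_\beta^\beta\ge\tfrac12Z_{N\pm1}^N.
\end{equation}
The creation and annihilation operators are
\begin{align*}
(\mathsf a^*(f)F)(x_0,\dots,x_n)&:=\sum_{i=0}^n(-1)^if(x_i)F(x_0,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
(\mathsf a(f)F)(x_2,\dots,x_n)&:=\int f(x)F(x,x_2,\dots,x_n)\dd\tilde m(x).
\end{align*}
The polynomial $(T_k)^q$ is monic of degree $N$, and $|T_k|^q\le Ce^{NG}$. Expanding the determinant along its last column gives
\begin{equation}\label{create}
\Psi_{N+1}=\pm\mathsf a^*(f_+)\Psi_N,\qquad f_+:=\sigma\,(T_k)^q,\qquad|f_+|\le Cm_w^{1/\beta}\ \text{ on }I_w.
\end{equation}

For a polynomial $Q$ of degree less than $N$, put
\[
R_Q(y):=\sum_{|v|=k}Q(g_v(y))\,g_v'(y).
\]
Write $Q=\sum_{i<q}Q_i\,(T_k)^i$ with $\deg Q_i<d^k$, and apply Lagrange interpolation at the zeros of $T_k-y$. This shows that $R_Q$ is a polynomial of degree less than $q$, and that its coefficient of $y^{q-1}$ is the coefficient of $x^{N-1}$ in $Q$. Let $\theta$ be the polynomial of degree less than $q$ with $\int y^i\theta\dd m=\delta_{i,q-1}$ for $0\le i<q$. By \eqref{conformal}, the coefficient of $x^{N-1}$ in $Q$ equals
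\[
\int\theta R_Q\dd m=\int_{E_k}Q\;\theta(T_k)\,\frac{\kappa^{-k}|T_k'|^t}{T_k'}\dd m=:\int Q\,\sigma f_-\dd\tilde m,
\]
where $f_-$ vanishes outside $E_k$. On $E_k\cap I_w$ we have $NG\le C$ and $r_w^{-1}\lesssim|T_k'|\lesssim r_w^{-1}$. Therefore
\begin{equation}\label{annihilate}
\Psi_{N-1}=\pm\mathsf a(f_-)\Psi_N,\qquad|f_-|\lesssim r_wm_w^{-1/\beta}\ \text{ on }I_w.
\end{equation}

\emph{Step 2: The case $\beta\ge1$.} Fix functions $f_w$ with $|f_w|\le\one_{I_w}$. For a complex vector $z=(z_w)$ put $f:=\sum_wz_wf_w$. Let $\Phi(z,F)$ denote either $\one_\Omega\mathsf a^*(f)F$ or $\one_\Omega\mathsf a(f)F$. A configuration in $\Omega$ with one more particle added satisfies $\sum_i|f(x_i)|\le(H+1)\|z\|_{\ell^1}$. Also $\int|f|\dd\tilde m\le\|z\|_{\ell^1}$. The triangle inequality therefore gives, for both choices of $\Phi$,
\[
\|\Phi(z,F)\|_s\le(H+1)\|z\|_{\ell^1}\|F\|_s,\qquad s=1,\infty.
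\]
On $L^2$ the operators $\mathsf a^*(f)$ and $\mathsf a(\bar f)$ are adjoint to each other, and their anticommutator is $\int|f|^2\dd\tilde m$ times the identity. Hence
\[
\|\Phi(z,F)\|_2\le\|z\|_{\ell^2}\|F\|_2.
\]
Antisymmetric functions can be identified with arbitrary functions on $\{x_1<\dots<x_n\}$. So the bilinear Riesz--Thorin theorem \cite[Theorem 4.4.1]{BL} applies and yields
\[
\|\Phi(z,F)\|_\beta\le(H+1)\|z\|_{\ell^p}\|F\|_\beta.
\]
Combining this with \eqref{half}, \eqref{create}, and \eqref{annihilate} proves \eqref{ratio_bounds}.

\emph{Step 3: The case $\beta<1$.} Here $s\mapsto s^\beta$ is subadditive. Thus \eqref{create} gives $\|\Psi_{N+1}\|_\beta^\beta\le\|\Psi_N\|_\beta^\beta\int|f_+|^\beta\dd\tilde m$, which proves the first bound.

For the second bound take $Q(x)=\prod_{i<N}(x-x_i)$. Then $R_Q$ is monic of the fixed degree $q-1$, so $\int|R_Q|^\beta\dd m\ge c$. By subadditivity,
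\[
c\le\int_{E_k}|Q|^\beta\kappa^{-k}|T_k'|^{t-\beta}\dd m\lesssim\sum_w\frac{r_w^\beta}{m_w}\int_{I_w}|Q|^\beta\dd\nu_N.
\]
Multiply by $\one_\Omega|\Psi_{N-1}|^\beta/(N-1)!$, integrate, and symmetrize in the $N$ variables. Since each $I_w$ contains at most $H+1$ of them, we obtain $Z_{N-1}^N\lesssim(H+1)Z_N^N\sum_wr_w^\beta/m_w$.
\end{proof}

\section{The renormalization of the ensemble}\label{sec4}

In this section $\beta>0$ is arbitrary. We compare the ensemble with $d$ independent ensembles of about $N/d$ particles each.

Let $\ell:=|E_0|$ and $e_p(x):=(1+p^2)^{-1/2}e^{i\pi px/\ell}$ for $p\in\mathbb Z$. For a signed measure $\xi$ on $E_0$ define
\[
\|\xi\|^2:=\sum_{p\in\mathbb Z}\frac{|\xi(e_p)|^2}{1+p^2}.
\]
Then $|\xi(1)|\le\|\xi\|$. By Fourier expansion, smooth functions on $E_0$ and on $E_0^2$ define bounded linear and bilinear forms for this norm. The $e_p$ are uniformly bounded and uniformly Lipschitz. Hence Lemma \ref{lem_fkg} and Jensen's inequality give, uniformly in $n$, $n'$, and the measure $\mu$ on $E_0$,
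\begin{equation}\label{subgauss}
\E_n^\mu\exp\big(c\|X-\E_n^\mu X\|^2\big)\le C,\qquad\|\E_n^\mu X-\E_{n'}^\mu X\|\le C|n-n'|.
\end{equation}
We write $u_n(\mu):=Z_{n+1}(\mu)/Z_n(\mu)$. By Lemma \ref{lem_ratio},
\begin{equation}\label{logconcave}
u_{n+1}(\mu)\le\ell^\beta u_n(\mu),\qquad\text{and in particular }\gamma_N\le\ell^\beta.
\end{equation}

For a configuration in $E_1$, let $X_a$ be the image under $T$ of the restriction of $X$ to $I_a$, and let $n_a:=X(I_a)$. Set
\[
\eta:=(X_a-X_1)_{a=2}^d,\qquad\|\eta\|^2:=\sum_a\|X_a-X_1\|^2.
\]
Introduce the smooth kernels on $E_0^2$
\[
L_{ab}(y,y'):=\log|g_a(y)-g_b(y')|-\delta_{ab}\log|y-y'|.
\]
Note that $L_{aa}(y,y)=\log|g_a'(y)|$. With $L:=\sum_{a,b}\iint L_{ab}\dd X_a\dd X_b$ we have
\begin{equation}\label{split}
\sum_{i<i'}\log|x_i-x_{i'}|=\sum_a\sum_{\substack{i<i'\\x_i,x_{i'}\in I_a}}\log|T(x_i)-T(x_{i'})|+\frac L2-\frac12\sum_aX_a(\log|g_a'|).
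\end{equation}
Since $\prod_b(x-g_b(y'))=T(x)-y'$, we have $\sum_bL_{ab}=0$, and by symmetry also $\sum_aL_{ab}=0$. It follows that \emph{$L$ does not change if the same measure is subtracted from all $X_a$}. In particular, $L$ is a bounded quadratic form in $\eta$. This form is not small, so we first need an a priori bound on $\eta$.

\begin{lemma}\label{lem_tight}
Let $\mu$ be a finite, nonzero, non-atomic measure on $E_0$, and let $\hat\mu:=\sum_a(g_a)_*(\kappa|g_a'|^t\mu)$. Then $\E_n^{\hat\mu}\|\eta\|^2\le C$, with $C$ independent of $n$ and $\mu$.
\end{lemma}

\begin{proof}
For $x<y$ in $E_1$, put $\hat h(x,y):=|T(x)-T(y)|/(e\ell)$ if $x$ and $y$ lie in the same $I_a$, and $\hat h(x,y):=1$ otherwise. This function is at most $1$, nonincreasing in $x$, and nondecreasing in $y$.

It also satisfies \eqref{tp2}. Indeed, let $x\le x'<y\le y'$. If $x'$ and $y$ lie in different intervals, all four values equal $1$. If all four points lie in one interval, the inequality follows from the monotonicity of $T$ there. In the remaining cases it follows from the monotonicity of $\hat h$ and from $\hat h\le1$.

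For $0\le\tau\le1$, let $\PP_\tau$ be the $n$-particle ensemble on $E_1$ with pair weight and reference measure
\[
(y-x)^{\tau\beta}\,\hat h(x,y)^{(1-\tau)\beta},\qquad|T'|^{-\tau\beta/2}\sum_a(g_a)_*\mu.
\]
We have $\sum_an_a^2=n^2/d+d^{-1}\sum_{a<b}(n_a-n_b)^2$. So \eqref{split} shows that $\mathrm d\PP_\tau/\mathrm d\PP_0$ is proportional to $e^{\tau B(\eta)}$, where $B$ is a bounded quadratic form that does not depend on $n$ or $\mu$.

Under $\PP_0$, the probability of $(n_1,\dots,n_d)$ is proportional to $\prod_aZ_{n_a}(\mu)(e\ell)^{-\beta n_a(n_a-1)/2}$. By \eqref{logconcave}, each factor is $e^{-\beta n_a^2/2}$ times the same log-concave sequence evaluated at $n_a$. For fixed $\sum n_a=n$, the product of the log-concave factors is largest when the $n_a$ differ by at most $1$. Hence the probability is at most $C\exp(-\frac\beta2\sum_a(n_a-n/d)^2)$. Given the $n_a$, the $X_a$ are independent with laws $\PP_{n_a}^\mu$. So \eqref{subgauss} gives $\E_0e^{c\|\eta\|^2}\le C$. Consequently $\E_{\tau_0}\|\eta\|\le C$ for a sufficiently small constant $\tau_0>0$.

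For $\tau\in[\tau_0,1]$, Lemma \ref{lem_fkg} applies to $\PP_\tau$ with $\beta_0=\tau_0\beta$. Each $X_a(e_p)$ is a linear statistic of a function on $E_1$ with bounded Lipschitz constant. Therefore $\|\eta-\bar\eta_\tau\|$ has bounded moments, where $\bar\eta_\tau:=\E_\tau\eta$. It follows that
\[
\Big\|\frac{\mathrm d\bar\eta_\tau}{\mathrm d\tau}\Big\|=\Big\|\E_\tau\big[(\eta-\bar\eta_\tau)\big(B(\eta)-B(\bar\eta_\tau)\big)\big]\Big\|\le C(1+\|\bar\eta_\tau\|).
\]
Gronwall's inequality yields $\|\bar\eta_1\|\le C$. Finally, $\PP_n^{\hat\mu}$ arises from $\PP_1$ by multiplying the reference measure by $\kappa|T'|^{\beta/2-t}$. By \eqref{fkg_b}, this changes the mean of $\eta$ by a bounded amount, and \eqref{fkg_d} bounds the fluctuations.
\end{proof}

We now take $\mu:=\nu_{N/d}$, so that $\hat\mu$ is the restriction of $\nu_N$ to $E_1$. Let $M:=\lfloor N/d\rfloor$ and $|n-N|\le1$. For $\bn=(n_1,\dots,n_d)$ with sum $n$, let $\cA_\bn$ be the event that each $I_a$ contains $n_a$ particles. Let $\QQ_\bn$ be the law under which the $X_a$ are independent with laws $\PP_{n_a}^\mu$. Put
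\begin{gather*}
\chi_a:=\log\kappa+(t-\beta/2)\log|g_a'|,\qquad\bar X:=\E_M^\mu X,\\
W:=\frac\beta2L+\sum_a(X_a-\bar X)(\chi_a),\qquad S_\bn:=\prod_ae^{\bar X(\chi_a)}Z_{n_a}(\mu).
\end{gather*}
By \eqref{split}, every function $\Phi\ge0$ of the configuration satisfies the exact identity
\begin{equation}\label{rg}
Z_n^N\,\E_n^N[\Phi;\cA_\bn]=S_\bn\,\E_{\QQ_\bn}[\Phi e^W].
\end{equation}

Let $\cB_R$ be the event that all particles lie in $E_1$ and $\|\eta\|\le R$. By Lemmas \ref{lem_local} and \ref{lem_tight},
\begin{equation}\label{good}
\PP_n^N(\cB_R)\ge1-CR^{-2}-Ce^{-cN}.
\end{equation}
On $\cB_R$ we have $\max_a|n_a-M|\le2R+2$. For such $\bn$, \eqref{subgauss} gives
\begin{equation}\label{moments}
\E_{\QQ_\bn}|W|\le C_R,\qquad\E_{\QQ_\bn}[e^{2W};\cB_R]\le C_R.
\end{equation}
By the Jensen and Cauchy--Schwarz inequalities, for every event $\cC$,
\begin{equation}\label{sector}
Z_n^N\,\PP_n^N(\cA_\bn)\ge c_RS_\bn,\qquad Z_n^N\,\PP_n^N(\cA_\bn\cap\cB_R\cap\cC)\le C_RS_\bn\,\QQ_\bn(\cC)^{1/2}.
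\end{equation}

Call $\bn$ \emph{balanced} if its entries differ by at most $1$. All balanced vectors with sum $n$ give the same value of $S_\bn$, which we denote by $S_n$. Suppose that $n_a\ge n_b+2$, and let $\bn'$ arise from $\bn$ by moving one particle from $a$ to $b$. By \eqref{logconcave},
\[
S_\bn/S_{\bn'}=u_{n_a-1}(\mu)/u_{n_b}(\mu)\le C_R.
\]
If $N=dM$ and $\bn$ is not balanced, we can choose $a,b$ with $n_a>M>n_b$. This ratio is then at most $C_Ru_M(\mu)/u_{M-1}(\mu)=C_R\gamma_M$. Iterating such moves, we obtain
\begin{equation}\label{unbalanced}
S_\bn\le C_RS_n,\qquad\text{and}\qquad S_\bn\le C_R\gamma_MS_n\ \text{ if $N=dM$ and $\bn$ is not balanced}.
\end{equation}
Choose $R$ so large that the probability in \eqref{good} exceeds $\frac12$ for large $N$. Then \eqref{sector} and \eqref{unbalanced} give
\begin{equation}\label{two_sided}
Z_n^N\asymp S_n\qquad\text{for }|n-N|\le1\text{ and large }N.
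\end{equation}
If $d\nmid N$, then $S_{N+1}S_{N-1}=S_N^2$. If $N=dM$, then $S_{N+1}S_{N-1}=\gamma_MS_N^2$. Adjusting the constants to cover small $N$, we conclude that
\begin{equation}\label{gamma_rec}
\gamma_N\asymp1\ \text{ if }d\nmid N,\qquad\gamma_{dM}\asymp\gamma_M.
\end{equation}

Next we describe the ensembles when $\gamma_N$ is small. Write $\bar X_N:=\E_N^NX$. For a configuration of $N+\e$ particles with $\e=\pm1$, let $Y$ be the point of $E_0$ closest to $\e\int x\dd(X-\bar X_N)$. It will turn out to be the position of a single extra particle or vacancy. For $\e=0$, terms containing $Y$ are absent. The transfer operators are
\[
\cL_sf:=\sum_a|g_a'|^s\,f\circ g_a.
\]

\begin{lemma}\label{lem_frozen}
Let $N$ run through a sequence with $\gamma_N\to0$, and let $\e\in\{-1,0,1\}$. Then $N$ is eventually divisible by every power of $d$, and $M:=N/d$ satisfies $\gamma_M\to0$. Moreover:
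\begin{enumerate}[(a)]
\item Under $\PP_{N+\e}^N$, the probability that all particles lie in $E_1$ and $\bn$ is balanced tends to $1$. If $\bn$ is balanced and $\QQ_\bn(\cC_N)\to0$, then $\PP_{N+\e}^N(\cA_\bn\cap\cC_N)\to0$.
\item Fix $j$. With $\PP_{N+\e}^N$-probability tending to $1$, one interval $I_w$ with $|w|=j$ contains $Nd^{-j}+\e$ particles and each of the others contains $Nd^{-j}$.
\item Uniformly over $f$ with $\|f'\|_\infty\le1$, we have $\E_{N+\e}^N|X(f)-\bar X_N(f)-\e f(Y)|^2\to0$.
\item Uniformly over the same $f$, we have $\bar X_N(f)-\bar X_M(\cL_0f)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{gamma_rec}. For (a), combine \eqref{good}, \eqref{sector}, \eqref{unbalanced}, and \eqref{two_sided}, letting first $N\to\infty$ and then $R\to\infty$. Statement (b) follows from (a) by induction on $j$, applied to all such sequences at once.

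(c) Adding a constant to $f$ has no effect, so assume $f(\min E_0)=0$. Fix $j$ and put $\delta:=|E_j|$. Write $f=f_1+f_2$, where $f_2(x):=\int_{\min E_0}^xf'\one_{E_j}$. Then $|f_2|\le\delta$ and $\|f_2'\|_1\le\delta$. Applying \eqref{fkg_d} to $\pm\delta^{-1/2}f_2$, and using \eqref{fkg_c}, we find
\[
\E_{N+\e}^N|X(f_2)-\bar X_N(f_2)|^2\le C\delta.
\]
The function $f_1$ is constant on each $I_w$ with $|w|=j$. Let $Y_j$ be a point of the exceptional interval in (b), defined arbitrarily in $E_0$ off that event. On the event in (b),
\[
X(f_1)=Nd^{-j}\sum_{|w|=j}f_1(I_w)+\e f_1(Y_j).
\]
By Lemma \ref{lem_fkg}, all moments of $X(f_1)-\bar X_N(f_1)$ are bounded. The case $\e=0$ therefore shows that $\bar X_N(f_1)=Nd^{-j}\sum_wf_1(I_w)+o(1)$. Altogether,
\[
\limsup_N\ \sup_f\ \E_{N+\e}^N|X(f)-\bar X_N(f)-\e f(Y_j)|^2\le C\delta.
\]
For $\e=\pm1$, the choice $f(x)=x$ gives $\limsup_N\E_{N+\e}^N|Y-Y_j|^2\le C\delta$. So we may replace $Y_j$ by $Y$. Now let $j\to\infty$ and use \eqref{pressure}.

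(d) Let $f=f_N$ be any sequence with $\|f'\|_\infty\le1$. Under $\QQ_{(M,\dots,M)}$, statement (c) for $M$ shows that
\[
X(f)=\sum_aX_a(f\circ g_a)=\bar X_M(\cL_0f)+o(1)
\]
in probability. By (a), the same holds under $\PP_N^N$. Under this measure we also have $X(f)=\bar X_N(f)+o(1)$ in probability, by (c).
\end{proof}

We can now linearize the renormalization at the frozen state. This is the main result of the section.

\begin{theorem}\label{thm_linear}
There is a constant $C_0$ with the following property. For every $j\ge1$ there is $\delta_j>0$ such that
\[
\gamma_M<\delta_j\quad\Longrightarrow\quad\Big|\log\frac{\gamma_{d^jM}}{\gamma_M}-j\psi(\beta)\Big|\le C_0.
\]
\end{theorem}

\begin{proof}
For $\e=\pm1$ define positive measures on $E_0$ by
\[
\pi_M^\e(f):=\frac{Z_{M+\e}^M}{Z_M^M}\,\E_{M+\e}^Mf(Y).
\]
Then $\gamma_M=\pi_M^{+1}(1)\,\pi_M^{-1}(1)$. Put $s_{+1}:=t$ and $s_{-1}:=\beta-t$. Let $M$ run through a sequence with $\gamma_M\to0$, so that also $\gamma_{dM}\to0$. We claim that for every positive continuous $f$
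\begin{equation}\label{transfer}
\pi_{dM}^\e(f)=(1+o(1))\,\kappa^\e\,\pi_M^\e(\cL_{s_\e}f).
\end{equation}

Let $N=dM$ and $\e\in\{-1,0,1\}$. Let $\bn$ be the balanced vector with $n_a=M+\e$ and all other entries equal to $M$. For $\e=\pm1$, let $Y'$ be the point associated with the configuration $X_a$. By Lemma \ref{lem_frozen}(c) and dominated convergence in the series defining the norm,
\[
\|X_a-\bar X_M-\e\delta_{Y'}\|\to0,\qquad\|X_b-\bar X_M\|\to0\quad(b\ne a)
\]
in $\QQ_\bn$-probability. We may subtract $\bar X_M$ from every $X_b$ in $L$. Hence $W\to0$ in probability if $\e=0$. If $\e=\pm1$, then
\[
W=\frac\beta2\log|g_a'(Y')|+\e\chi_a(Y')+o(1)=\log\big(\kappa^\e|g_a'(Y')|^{s_\e}\big)+o(1)
\]
in probability. By Lemma \ref{lem_frozen}(c) and (d), the point $Y$ of the whole configuration equals $g_a(Y')+o(1)$ in $\QQ_\bn$-probability.

For a large fixed $R$ we have $\QQ_\bn(\cB_R)\to1$. By Lemma \ref{lem_frozen}(a), the union of the events $\cA_\bn\cap\cB_R$ over balanced $\bn$ then has $\PP_{N+\e}^N$-probability tending to $1$. By \eqref{moments}, $e^W\one_{\cB_R}$ is uniformly integrable. So \eqref{rg} gives $Z_N^N=(1+o(1))S_N$ and, for $\e=\pm1$,
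\[
Z_{N+\e}^N\,\E_{N+\e}^Nf(Y)=(1+o(1))\,S_{N+\e}\,\kappa^\e\,\E_{M+\e}^M(\cL_{s_\e}f)(Y).
\]
Since $S_{N+\e}/S_N=Z_{M+\e}^M/Z_M^M$, this proves \eqref{transfer}.

Applying \eqref{transfer} $j$ times, we get
\[
\gamma_{d^jM}=(1+o(1))\,\pi_M^{+1}(\cL_t^j1)\,\pi_M^{-1}(\cL_{\beta-t}^j1).
\]
By \eqref{distortion}, $\cL_s^j1\asymp e^{j\cP(s)}$ with constants independent of $j$. The sequence was arbitrary, so the theorem follows.
\end{proof}

\section{Proofs of Main Results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Statement (a) is \eqref{gamma_rec}, and (c) is contained in Lemma \ref{lem_frozen}(c). The upper bound on $\Var_NX(f)$ follows from \eqref{fkg_d}. For the remaining claims of (b) we may assume that $N$ is large.

Let $\PP'$ be $\PP_N^N$ conditioned on all particles lying in $E_1$. This is the ensemble for the restriction of $\nu_N$ to $E_1$. By Lemma \ref{lem_local}(a), the restriction changes $Z_{N-1}^N$, $Z_N^N$, and $Z_{N+1}^N$ by factors $1+O(e^{-cN})$. Lemma \ref{lem_variance} therefore gives
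\[
\Var_Nn_1\le C\gamma_N+CN^2e^{-cN},\qquad n_1=X(I_1).
\]
By \eqref{gamma_rec} we have $\gamma_N\ge cN^{-C}$, so the last term can be dropped.

For the lower bound we use \eqref{sector} and \eqref{two_sided}. If $d\nmid N$, there are two balanced vectors with different values of $n_1$, and each has probability at least $c$. If $N=dM$, the vector $(M,\dots,M)$ has probability at least $c$, and $(M+1,M-1,M,\dots,M)$ has probability at least $c\gamma_M$. In both cases the variance of $n_1$ is at least $c\gamma_N$, under $\PP_N^N$ as well as under $\PP'$.

Now let $f$ be strictly increasing, and let $\delta>0$ be its increment across the gap between $I_1$ and $I_2$. On $E_1$ we have $f=\delta\one_{E_1\setminus I_1}+f_1$ with $f_1$ nondecreasing. By the FKG inequality (see the Appendix), $N-n_1$ and $X(f_1)$ are nonnegatively correlated under $\PP'$. Hence $X(f)$ has variance at least $c\delta^2\gamma_N$ under $\PP'$. The conditioning event has probability at least $\frac12$, so $\Var_NX(f)\ge c\gamma_N$.
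\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{pressure}, the continuous function $\psi$ is strictly decreasing and $\psi(2)\le2\log(d/\Lambda)<0$. By convexity, $\psi(0)\ge2\cP(0)>0$. In case (H) we have $\psi(\beta)=\cP(\beta-D)$, which vanishes at $\beta=2D$.

(a) Here $\psi(\beta)>0$. Fix $j$ with $j\psi(\beta)>C_0$. Suppose that $\inf_N\gamma_N=0$. Then there is a sequence of $N$ with
\[
\gamma_N=\min_{N'\le N}\gamma_{N'}\to0.
\]
By \eqref{gamma_rec}, $M:=N/d^j$ is eventually an integer, and $\gamma_M\to0$. Theorem \ref{thm_linear} gives $\gamma_N>\gamma_M$, which contradicts the choice of $N$. Thus $\inf_N\gamma_N>0$. The claims now follow from \eqref{logconcave} and Theorem \ref{thm_gap}(b).

(b) Here $\psi(\beta)=0$. By Theorem \ref{thm_linear} and \eqref{gamma_rec}, for every $j$ and $M$,
\[
\gamma_{d^jM}\ge\min\big(c^j\delta_j,\ e^{-C_0}\gamma_M\big).
\]
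Hence $\liminf_kk^{-1}\log\gamma_{qd^k}\ge-C_0/j$ for every $j$. The upper bound is \eqref{logconcave}.

(c) By Proposition \ref{prop_low}, $\gamma_{qd^k}\to0$. So for each $j$, Theorem \ref{thm_linear} applies to $M=qd^k$ for all large $k$. It shows that every limit point of $k^{-1}\log\gamma_{qd^k}$ lies within $C_0/j$ of $\psi(\beta)$. Letting $j\to\infty$ gives the exponent.

The statement on $X(I_w)$ is Lemma \ref{lem_frozen}(b). In view of Lemma \ref{lem_frozen}(c), it remains to show that
\[
b_N:=\sup\big\{|\bar X_N(f)-N\omega(f)|:\ |f'|\le\varrho\big\}
\]
tends to zero. This number is finite, because constants cancel. If $|f'|\le\varrho$, then $|(\cL_0f)'|\le(d/\Lambda)\varrho$ by \eqref{def_Lambda}. Moreover, $dM\omega(f)=M\omega(\cL_0f)$ by \eqref{conformal} for $\omega$. Lemma \ref{lem_frozen}(d) therefore gives
\[
b_{dM}\le(d/\Lambda)\,b_M+o(1)\qquad\text{along }M=qd^k.
\]
Since $d<\Lambda$, we conclude that $b_{qd^k}\to0$.
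\end{proof}

\appendix
\section{Appendix: Estimates for arbitrary weights}

The estimates in this appendix are uniform in the reference measure. For $\beta=2$, concentration bounds with this feature were obtained in \cite{BD} from the determinantal structure. We use only monotonicity.

Let $K\subset\R$ be compact, with convex hull $[z_-,z_+]$ of length at most $\ell$. Let $\mu$ be a finite, nonzero, non-atomic measure on $K$. Let $h$ be a bounded measurable function on $K^2$ that is positive for $x<y$ and zero for $x\ge y$. Assume that
\begin{equation}\label{tp2}
h(x,y)h(x',y')\ge h(x,y')h(x',y)\qquad\text{for }x\le x'<y\le y'.
\end{equation}
Assume also that, for some $\beta_0>0$, the quotient $h(x,y)/(y-x)^{\beta_0}$ is nonincreasing in $x$ and nondecreasing in $y$ on $\{x<y\}$. The basic example is $h(x,y)=(y-x)_+^\beta$.

Let $\PP_n^\mu$ be the law of $x_1<\dots<x_n$ with density proportional to $\prod_{i<j}h(x_i,x_j)$ with respect to $\mu^{\otimes n}$. By \eqref{tp2}, this density $\rho$ satisfies $\rho(x\vee y)\rho(x\wedge y)\ge\rho(x)\rho(y)$. The FKG inequality \cite{KR} states that, under such a density, any two bounded coordinatewise nondecreasing functions are nonnegatively correlated.

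Put $F_n^\mu(s):=\E_n^\mu X((-\infty,s])$. For bounded $v\ge0$ with $v\mu\ne0$, the FKG inequality gives
\begin{equation}\label{monotone}
F_n^{v\mu}\ge F_n^\mu\ \text{ if $v$ is nonincreasing},\qquad F_n^{v\mu}\le F_n^\mu\ \text{ if $v$ is nondecreasing}.
\end{equation}
Lipschitz functions on $K$ are extended to $[z_-,z_+]$ with the same Lipschitz constant, and norms of derivatives refer to this interval.

\begin{lemma}\label{lem_fkg}
For all $n$, all Lipschitz functions $f$, and all $x_0\in[z_-,z_+]$,
\begin{gather}
0\le F_{n+1}^\mu-F_n^\mu\le1,\label{fkg_a}\\
|F_n^{e^f\mu}-F_n^\mu|\le1+\ell\|f'\|_\infty/\beta_0,\label{fkg_b}\\
|\E_{n+1}^\mu X(f)-\E_n^\mu X(f)-f(x_0)|\le\|f'\|_1,\label{fkg_c}\\
\log\E_n^\mu e^{X(f)-\E_n^\mu X(f)}\le\|f'\|_1\big(1+\ell\|f'\|_\infty/\beta_0\big).\label{fkg_d}
\end{gather}
\end{lemma}

\begin{proof}
Given the largest particle $z$ of $\PP_{n+1}^\mu$, the other particles have the law $\PP_n^{h(\cdot,z)\mu}$. Given the smallest particle $z$, they have the law $\PP_n^{h(z,\cdot)\mu}$. So \eqref{fkg_a} follows from \eqref{monotone}.

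Let $v(x):=(z_+-x)^{\beta_0}$. For every $z\in K$ the quotient $h(\cdot,z)/v$ is nonincreasing. Conditioning on the largest particle, and using \eqref{monotone} and \eqref{fkg_a}, we obtain
\[
F_n^\mu\ge F_{n-1}^{v\mu}\ge F_n^{v\mu}-1.
\]
Let $p:=\lceil\ell\|f'\|_\infty/\beta_0\rceil$. Then $v^pe^{-f}$ is nonincreasing, so $F_n^{e^f\mu}\le F_n^{v^p\mu}\le F_n^\mu+p$. Replacing $(\mu,f)$ by $(e^f\mu,-f)$ completes the proof of \eqref{fkg_b}.

Integration by parts gives $\E_n^\mu X(f)=nf(z_+)-\int f'F_n^\mu$. Hence
\begin{equation}\label{increment}
\E_{n+1}^\mu X(f)-\E_n^\mu X(f)=f(x_0)+\int f'\,\big(\one_{(x_0,z_+]}-(F_{n+1}^\mu-F_n^\mu)\big),
\end{equation}
and \eqref{fkg_c} follows from \eqref{fkg_a}. Finally,
\[
\frac{\mathrm d}{\mathrm ds}\log\E_n^\mu e^{s(X(f)-\E_n^\mu X(f))}=-\int f'\,(F_n^{e^{sf}\mu}-F_n^\mu).
\]
Integrating over $0\le s\le1$ and using \eqref{fkg_b} proves \eqref{fkg_d}.
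\end{proof}

From now on $h(x,y)=(y-x)_+^\beta$ and $u_n(\mu)=Z_{n+1}(\mu)/Z_n(\mu)$.

\begin{lemma}\label{lem_ratio}
For Lipschitz $f$ and $x_0\in[z_-,z_+]$,
\[
\big|\log u_n(e^f\mu)-\log u_n(\mu)-f(x_0)\big|\le\|f'\|_1,\qquad u_{n+1}(\mu)\le\ell^\beta u_n(\mu).
\]
\end{lemma}

\begin{proof}
The derivative of $\log u_n(e^{sf}\mu)$ with respect to $s$ is the left side of \eqref{increment} for the measure $e^{sf}\mu$. This proves the first inequality.

If $f$ is nonincreasing, then \eqref{increment} with $x_0=z_-$ bounds the derivative from above by $f(z_-)$. Thus $Z_{n+1}(v\mu)\le v(z_-)\,u_n(\mu)Z_n(v\mu)$ for $v=e^f$. By approximation, this also holds for $v_z:=(z-\cdot)_+^\beta$ with $z\in K$. We have $v_z(z_-)\le\ell^\beta$ and $\int Z_n(v_z\mu)\dd\mu(z)=Z_{n+1}(\mu)$ for every $n$. Integration in $z$ therefore gives the second inequality.
\end{proof}

\begin{lemma}\label{lem_variance}
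Suppose that $K=K_-\cup K_+$ with $\min K_+-\max K_-\ge\delta>0$, and that both parts have positive measure. Then, for $n\ge1$,
\[
\Var_{\PP_n^\mu}X(K_-)\le C\,\frac{u_n(\mu)}{u_{n-1}(\mu)},
\]
where $C$ depends only on $\beta$, $\ell$, and $\delta$.
\end{lemma}

\begin{proof}
Write $A:=X(K_-)$, and let $a_0$ be an integer median of $A$ under $\PP_n^\mu$. Let $\mu_-$ be the restriction of $\mu$ to $K_-$. On the convex hull $K'$ of $K_-$ define the random field
\[
\phi(x):=\beta\sum_{x_i\in K_+}\log(x_i-x),
\]
and put $\bar\phi:=\E_n^\mu\phi$ and $\bar u:=u_{a_0}(e^{\bar\phi}\mu_-)$. Integrating first over the particles in $K_-$ shows that, for every $n'$ and every function $\Phi\ge0$,
\begin{equation}\label{add_left}
u_{n'}(\mu)\,\E_{n'+1}^\mu[\Phi(A-1);A\ge1]=\E_{n'}^\mu\big[\Phi(A)\,u_A(e^\phi\mu_-)\big].
\end{equation}
Let
\[
S:=|\phi(z_-)-\bar\phi(z_-)|+\int_{K'}|\phi'-\bar\phi'|+(1+\beta|\log\ell|)\,|A-a_0|.
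\]
By Lemma \ref{lem_ratio},
\[
u_A(e^\phi\mu_-)\ge e^{-S}\bar u\ \text{ if }A\le a_0,\qquad u_A(e^\phi\mu_-)\le e^S\bar u\ \text{ if }A\ge a_0.
\]
The variables $A$, $\phi(x)$, and $\phi'(x)$ are linear statistics of uniformly bounded and uniformly Lipschitz functions on $K$. By \eqref{fkg_c}, \eqref{fkg_d}, and Jensen's inequality, every exponential moment of $S$ is bounded under both $\PP_n^\mu$ and $\PP_{n-1}^\mu$.

Since $\PP_n^\mu(A\le a_0)\ge\frac12$, identity \eqref{add_left} with $n'=n$ and $\Phi=1$ gives
\[
u_n(\mu)\ge\bar u\,\E_n^\mu[e^{-S};A\le a_0]\ge c\bar u.
\]
The same identity with $n'=n-1$ and $\Phi(a)=(a+1-a_0)_+^2$ gives
\[
u_{n-1}(\mu)\,\E_n^\mu(A-a_0)_+^2\le\bar u\,\E_{n-1}^\mu\big[(1+S)^2e^S\big]\le C\bar u.
\]
Hence $\E_n^\mu(A-a_0)_+^2\le Cu_n(\mu)/u_{n-1}(\mu)$. Reflecting the real line gives the same bound for $\E_n^\mu(a_0-A)_+^2$.
\end{proof}

\end{document}
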